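\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\an}{\mathsf{a}}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mf{g}}
\newcommand{\h}{\mf{h}}
\newcommand{\q}{\mf{q}}
\newcommand{\dd}{\mf{d}}
\newcommand{\kk}{\mf{k}}
\newcommand{\w}{\mf{w}}
\newcommand{\on}{\operatorname}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\ann}{\on{ann}}
\newcommand{\gr}{\on{gr}}
\newcommand{\da}{\dashrightarrow}
\newcommand{\rra}{\rightrightarrows}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\Cour}[1]{[\![#1]\!]}

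\begin{document}

\title{A short proof of the classification of Dirac Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Li-Bland and Meinrenken identifies the category of Dirac Lie groups with the category of equivariant Dirac Manin triples. We give an elementary proof, which covers morphisms and makes no connectedness assumption. The graph of the multiplication has a global frame built from left- and right-invariant sections, and it turns out that only the brackets of the left-invariant ones have to be checked. As a result the proof needs no super geometry, no reduction of Courant algebroids and no theory of matched pairs.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
{\small\tableofcontents}

\setcounter{section}{-1}
\section{Introduction}

Drinfel'd \cite{Dr1} classified simply connected Poisson Lie groups by Manin triples. Poisson structures are examples of Dirac structures \cite{Co,LWX}, so one may ask for a version of his theorem in Dirac geometry. Ortiz \cite{Or} and Jotz \cite{Jo} found one for multiplicative Dirac structures in the standard Courant algebroid $TH\oplus T^*H$ of a Lie group $H$. Building on \cite{Meh,LS}, Li-Bland and Meinrenken \cite{LM} allowed an arbitrary multiplicative Courant algebroid $\A\to H$, with a Dirac structure $E$ such that the multiplication is a morphism of Manin pairs. These are the \emph{Dirac Lie groups} of the present paper. They include the Poisson Lie groups and the Cartan-Dirac structure.

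The corresponding algebraic objects are the $H$-equivariant \emph{Dirac Manin triples} $(\dd,\g,\h)_\beta$. Here $\g$ and $\h$ are complementary subalgebras of a Lie algebra $\dd$, and $\beta\in S^2\dd$ is an invariant element, possibly degenerate, for which $\g$ is coisotropic. Our purpose is to give a new proof of the main result of \cite{LM}:

\begin{theorem}[Li-Bland--Meinrenken]\label{th:main}
There is a canonical equivalence between the category of Dirac Lie groups and the category of equivariant Dirac Manin triples.
\end{theorem}

We know of two earlier proofs. One passes to graded Poisson geometry and uses the classification of MP Lie groups by Li-Bland and \v{S}evera \cite{LS}. The other, given in \cite{LM}, finds $\dd$ through Mackenzie's theory of vacant $\mathcal{LA}$-groupoids and matched pairs \cite{Ma}. It then realizes each Dirac Lie group, and each morphism, by coisotropic reduction from a larger multiplicative Courant algebroid. This relies on clean compositions of Courant relations, and on fiber products, duals and quotients of $\mathcal{VB}$-groupoids. Explicit formulas are derived afterwards, and the authors note that it would be cumbersome to check the axioms from them. The theory was later extended to homogeneous spaces and actions by Robinson \cite{Ro} and Meinrenken \cite{Me}.

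Our proof rests on a criterion that makes the direct check short (Proposition~\ref{prop:crit}). Let $\an$ be the anchor of $\A$, and $t\colon\A\to\g$ the target map. Given the linear axioms, the graph of the multiplication is involutive if and only if $\an$ is multiplicative and $(\an,t)$ is a Lie algebra homomorphism from the left-invariant sections to
\[ \w=\mf{X}(H)\ltimes C^\infty(H,\g).\]
The criterion serves for both directions of the classification. Starting from a triple, we define $\A$ as an action groupoid and check the two conditions. Starting from a Dirac Lie group, we obtain $\dd$ as a subalgebra of $\w$ stable under right translations, so there is no Jacobi identity to verify and $H$ acts by automorphisms. Finally, in the frame of invariant sections a morphism is just the graph of a linear map plus the graph of its dual.

Several ingredients come from earlier work. The left trivialization of $\A$, the lifts $\wh\zeta$ of its constant sections, and the formulas for $\Ad$, $f$ and $\beta$ are taken from \cite[\S3]{LM}. So is the Lie algebra $\q$ of Lemma~\ref{lem:q}, which is based on a construction of Drinfel'd \cite{Dr2}. The tensor in Lemma~\ref{lem:two} is Courant's \cite{Co}, and right-invariant sections are a standard tool for $\mathcal{LA}$-groupoids \cite{Ma}. The description of $\A$ as an action groupoid appears in \cite[\S3.2]{LM} for the trivial group $H$; in general the acting group is the quotient $\A/E$ used in \cite{Ro}. We prove everything that we use, apart from standard consequences of the Courant algebroid axioms.

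Section~\ref{sec:prel} fixes conventions, and Section~\ref{sec:DLG} proves the criterion. Objects are classified in Section~\ref{sec:class}, and morphisms in Section~\ref{sec:mor}.

\section{Preliminaries}\label{sec:prel}

\subsection{Courant algebroids}
A \emph{metric} is a non-degenerate symmetric bilinear form. We use it to identify a space with its dual. A \emph{Courant algebroid} is a vector bundle $\A\to M$ with a metric, an anchor $\an\colon\A\to TM$ and a bilinear bracket on sections, such that
\begin{enumerate}
\item[c1)] $\Cour{x,\Cour{y,z}}=\Cour{\Cour{x,y},z}+\Cour{y,\Cour{x,z}}$,
\item[c2)] $\an(x)\la y,z\ra=\la\Cour{x,y},z\ra+\la y,\Cour{x,z}\ra$,
\item[c3)] $\Cour{x,y}+\Cour{y,x}=\an^*\dif\la x,y\ra$.
\end{enumerate}
It is well known (see \cite{Uc}) that $\an$ then preserves brackets, that $\an\an^*=0$, and that for functions $\phi,\chi$,
\begin{equation}\label{eq:leibniz}
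\Cour{\phi x,\chi y}=\phi\chi\Cour{x,y}+\phi\,(\an(x)\chi)\,y-\chi\,(\an(y)\phi)\,x+\chi\la x,y\ra\,\an^*\dif\phi .
\end{equation}
Reversing the sign of the metric gives a Courant algebroid $\ol\A$. In a direct product of Courant algebroids, sections pulled back from different factors are orthogonal and have zero bracket.

We will need the \emph{action Courant algebroids} of \cite{LM0}.

\begin{lemma}\label{lem:action}
Let $\q$ be a Lie algebra with an invariant metric, and $\varrho\colon\q\to\mf{X}(M)$ a Lie algebra homomorphism with $\varrho_m\varrho_m^*=0$ for all $m\in M$. Then $M\times\q$ is a Courant algebroid with anchor $\varrho$, whose metric and bracket on constant sections are those of $\q$.
\end{lemma}

\begin{proof}
Put $\an=\varrho$ and $\Cour{x,y}=[x,y]+\an(x)y-\an(y)x+\an^*\la\dif x,y\ra$ for $x,y\in C^\infty(M,\q)$. Then c2) and c3) hold, and $\an$ preserves brackets because $\an\an^*=0$. Hence $\Cour{x,\an^*\dif\phi}=\an^*\dif(\an(x)\phi)$ by c2), and $\Cour{\an^*\dif\phi,x}=0$ by c3). Together with c2) and c3), these identities show that the difference of the two sides of c1) vanishes for $y=z$ and for $x=y$. Being skew-symmetric and $C^\infty(M)$-linear in $z$, this difference is a tensor. It vanishes on constant sections.
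\end{proof}

\subsection{Dirac structures}
Let $D\subseteq\A$ be a subbundle along a closed submanifold $S\subseteq M$. We say that a section of $\A$ \emph{lies in $D$} if its restriction to $S$ takes values in $D$. If such sections are closed under the bracket, $D$ is \emph{involutive}. If it is also Lagrangian ($D=D^\perp$), it is a \emph{Dirac structure along $S$}.

\begin{lemma}\label{lem:two}
Let $D\subseteq\A$ be a Lagrangian subbundle along $S$.
\begin{enumerate}
\item[(i)] If $D$ is involutive, then $\an(D)\subseteq TS$.
\item[(ii)] Suppose that $\an(D)\subseteq TS$, and that $D$ is spanned by the union of two families of sections. If the bracket of any two members of the same family lies in $D$, then $D$ is involutive.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x$ lie in $D$ and let $\phi|_S=0$. For every section $y$, the section $\phi y$ lies in $D$, and hence so does $\Cour{x,\phi y}$. Along $S$ this equals $(\an(x)\phi)y$. Since $y$ is arbitrary, $\an(x)\phi$ vanishes on $S$.

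(ii) For $x,y,z$ lying in $D$, put $\Upsilon(x,y,z)=\la\Cour{x,y},z\ra|_S$. The inner products of $x,y,z$ vanish on $S$ and their anchors are tangent to $S$, so c2) and c3) show that $\Upsilon$ is skew-symmetric. It depends only on the pointwise values of its last argument, hence of all three. Among any three of the spanning sections, two belong to the same family. Thus $\Upsilon=0$, and $\Cour{x,y}$ lies in $D^\perp=D$.
\end{proof}

A \emph{Manin pair} $(\A,E)$ is a Courant algebroid with a Dirac structure $E$ along all of $M$. A \emph{morphism of Manin pairs} $D\colon(\A_0,E_0)\da(\A_1,E_1)$ over a map $\Phi\colon M_0\to M_1$ is a Dirac structure $D\subseteq\A_1\times\ol{\A_0}$ along $\gr(\Phi)$, such that the projection $D\cap(E_1\times E_0)\to E_1$ is bijective on each fiber \cite{BIS}. Morphisms are composed as relations.

\section{Dirac Lie groups}\label{sec:DLG}

\subsection{Definitions}
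Let $H$ be a Lie group with Lie algebra $\h$. A \emph{$\mathcal{VB}$-groupoid} over $H$ is a vector bundle $\A\to H$ with a Lie groupoid structure $\A\rra\g$, whose structure maps are vector bundle morphisms covering those of $H\rra\on{pt}$. The units form a subspace $\g\subseteq\A_e$, and the source and target maps $s,t\colon\A\to\g$ are surjective on each fiber. For a Courant algebroid $\A$ with such a structure, we denote the graph of the multiplication by
\[ \M=\{(y\circ x,\,y,\,x)\mid s(y)=t(x)\}\subseteq\A\times\ol\A\times\ol\A .\]

\begin{definition}[\cite{LM}]
A \emph{Dirac Lie group structure} on $H$ is a Manin pair $(\A,E)$ over $H$ with a $\mathcal{VB}$-groupoid structure on $\A$, such that $E$ is a $\mathcal{VB}$-subgroupoid and $\M$ is a morphism of Manin pairs $(\A,E)\times(\A,E)\da(\A,E)$. A \emph{morphism of Dirac Lie groups} is a morphism of Manin pairs over a Lie group homomorphism which is also a Lie subgroupoid of $\A_1\times\ol{\A_0}$.
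\end{definition}

We first separate the linear part of this definition from the rest.

\begin{lemma}\label{lem:linear}
Let $(\A,E)$ be a Manin pair over $H$, where $\A\rra\g$ is a $\mathcal{VB}$-groupoid and $E$ is a $\mathcal{VB}$-subgroupoid. It is a Dirac Lie group structure if and only if
\begin{enumerate}
\item[d1)] $\la y\circ x,y\circ x\ra=\la y,y\ra+\la x,x\ra$ for all composable $y,x$,
\item[d2)] $s\colon E_h\to\g$ is bijective for all $h\in H$,
\item[d3)] $\M$ is involutive.
\end{enumerate}
Conditions {\rm d1)} and {\rm d2)} alone imply that $\M$ is Lagrangian and that $E_e=\g$.
\end{lemma}

\begin{proof}
Let $n=\on{rank}E$. Condition d1) says that $\M$ is isotropic. The rank of $\M$ is $4n-\dim\g$, so $\M$ is Lagrangian if and only if d1) holds and $\dim\g=n$.

The remaining requirement is that each $z\in E_{gh}$ be uniquely a product $y\circ x$ with $y\in E_g$ and $x\in E_h$. Suppose it holds, and that $\dim\g=n$. If $x\in E_h$ has $s(x)=0$, then $x^{-1}\circ x=0_{h^{-1}}\circ 0_h$, so $x=0$. This gives d2). Conversely, under d2) the unique solution is the element $x\in E_h$ with $s(x)=s(z)$, together with $y=z\circ x^{-1}$. Finally, $E_e$ contains $s(E)=\g$ and has the same dimension.
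\end{proof}

\subsection{Invariant sections}
For the rest of this section, $(\A,E)$ is as in Lemma~\ref{lem:linear} and satisfies d1) and d2). Put $\q=\A_e$. For $\xi\in\g$, let $\xi^L$ be the section of $E$ with $s(\xi^L)=\xi$. We extend the notation to $\zeta\in\q$ by
\[ \zeta^L_h=(t\zeta)^L_h\circ\zeta .\]
By d1), the map $\q\to\A_h,\ \zeta\mapsto\zeta^L_h$ preserves the metric, hence is an isomorphism. We have
\begin{equation}\label{eq:left}
\zeta^L_{gh}=(t\zeta^L_h)^L_g\circ\zeta^L_h .
\end{equation}
Indeed, for $\zeta\in\g$ the two sides are elements of $E_{gh}$ with the same source. The general case follows by multiplying the identity for $t\zeta$ on the right by $\zeta$.

For $\mu\in\g^*$, define a section $\mu^R$ by $\la\mu^R,x\ra=\mu(tx)$. Since $t(y\circ x)=t(y)$, the element $(\mu^R_{gh},\mu^R_g,0_h)$ belongs to $\M^\perp=\M$. That is,
\begin{equation}\label{eq:right}
\mu^R_{gh}=\mu^R_g\circ 0_h .
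\end{equation}
In particular $s(\mu^R)=0$, and $t(\mu^R)$ is constant. The map $\mu\mapsto\mu^R_h$ is injective, because $t$ is surjective on $\A_h$. Counting dimensions, every element of $\A_h$ is uniquely of the form
\begin{equation}\label{eq:split}
\xi^L_h+\mu^R_h,\qquad \xi\in\g,\ \mu\in\g^*.
\end{equation}

Now define sections of $\A\times\ol\A\times\ol\A$ by
\[ \wh\zeta_{(k,g,h)}=\big(\zeta^L_k,\ (t\zeta^L_h)^L_g,\ \zeta^L_h\big),\qquad
\wh\mu_{(k,g,h)}=\big(\mu^R_k,\ \mu^R_g,\ 0_h\big).\]
They lie in $\M$ by \eqref{eq:left} and \eqref{eq:right}. They span $\M$, since $(\zeta,\mu)\mapsto\wh\zeta+\wh\mu$ is injective at each point and $\M$ has rank $3\dim\g$.

\subsection{A criterion for involutivity}
Given a Lie bracket on $\g$, let $\w=\mf{X}(H)\ltimes C^\infty(H,\g)$ be the Lie algebra with bracket
\[ [(X,u),(Y,v)]=\big([X,Y],\ [u,v]+Xv-Yu\big).\]

\begin{proposition}\label{prop:crit}
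Assume {\rm d1)} and {\rm d2)}. Then $(\A,E)$ is a Dirac Lie group structure if and only if the following two conditions hold.
\begin{enumerate}
\item[(a)] The anchor is a groupoid homomorphism from $\A$ to the group $TH$.
\item[(b)] There is a Lie bracket on $\q$, with $\g$ as a subalgebra, such that $\Cour{\zeta_1^L,\zeta_2^L}=[\zeta_1,\zeta_2]^L$ and such that $\zeta\mapsto(\an\zeta^L,t\zeta^L)$ is a homomorphism $\q\to\w$.
\end{enumerate}
\end{proposition}

\begin{proof}
Condition (a) says that $\an(\M)$ is tangent to the graph of the multiplication of $H$. It is necessary by Lemma~\ref{lem:two}(i), so we may assume it. For $\zeta_1,\zeta_2\in\q$, write
\[ (X,u)=(\an\zeta_1^L,t\zeta_1^L),\qquad (Y,v)=(\an\zeta_2^L,t\zeta_2^L),\qquad \sigma=\Cour{\zeta_1^L,\zeta_2^L}.\]
To compute $\Cour{\wh\zeta_1,\wh\zeta_2}$, expand $u,v$ in a basis of $\g$ and apply \eqref{eq:leibniz}. Its last term does not contribute, because $E$ is isotropic. The result at $(k,g,h)$ is $(\sigma_k,y,\sigma_h)$, where
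\begin{equation}\label{eq:middle}
y=\Cour{u(h)^L,v(h)^L}_g+\big((Xv-Yu)(h)\big)^L_g\ \in E_g .
\end{equation}

$\Rightarrow$. If $\M$ is involutive, then $\sigma_{gh}=y\circ\sigma_h$. As $y\in E_g$, this forces $y=(t\sigma_h)^L_g$. Taking $h=e$, we get $\sigma=(\sigma_e)^L$. So the sections $\zeta^L$ are closed under the bracket. Their inner products are constant, hence c1)--c3) make $\q$ a Lie algebra with an invariant metric. The subspace $\g$ is a subalgebra, since $E$ is involutive. Applying $s$ to \eqref{eq:middle} now gives
\begin{equation}\label{eq:hom}
t\sigma=[u,v]+Xv-Yu .
\end{equation}
Together with $\an\sigma=[X,Y]$, this is (b).

$\Leftarrow$. If (b) holds, then so does \eqref{eq:hom}, and \eqref{eq:middle} shows that $\Cour{\wh\zeta_1,\wh\zeta_2}=\wh{[\zeta_1,\zeta_2]}$. By Lemma~\ref{lem:two}(ii), it remains to show that the sections $\mu^R$ are closed under the bracket, since the same then holds for the $\wh\mu$. By c3), c2) and \eqref{eq:hom},
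\[ \la\Cour{\mu^R,\zeta_1^L},\zeta_2^L\ra=\mu(Yu)-\la\Cour{\zeta_1^L,\mu^R},\zeta_2^L\ra
=\mu(Yu-Xv+t\sigma)=\mu([u,v]).\]
The sections $\zeta_2^L$ span $\A$, so $\la\Cour{\mu^R,\zeta_1^L},z\ra=\mu([u,tz])$ for every section $z$. Take $z=\nu^R$ with $\nu\in\g^*$, and let $\eta\in\g$ be the constant $t(\nu^R)$. Then c2) gives
\[ \la\Cour{\mu^R,\nu^R},\zeta_1^L\ra=\nu\big(\an(\mu^R)u\big)-\mu([u,\eta]).\]
The vector field $\an(\mu^R)$ is right-invariant, by \eqref{eq:right} and (a). By \eqref{eq:left}, $u(gh)=t(u(h)^L_g)$. Differentiating at $g=e$, we find $\an(\mu^R)u=Au$, where $A\in\on{End}(\g)$ depends only on $\mu$. Thus $\Cour{\mu^R,\nu^R}=\kappa^R$, where $\kappa(\xi)=\nu(A\xi)-\mu([\xi,\eta])$.
\end{proof}

\section{Classification of Dirac Lie group structures}\label{sec:class}

\subsection{Dirac Manin triples}
An element $\beta\in S^2\dd$ defines a map $\beta^\sharp\colon\dd^*\to\dd$. A subspace $\kk\subseteq\dd$ is \emph{$\beta$-coisotropic} if $\beta$ vanishes on $\ann(\kk)$, or equivalently if $\beta^\sharp(\ann\kk)\subseteq\kk$.

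\begin{definition}[\cite{LM}]
An \emph{$H$-equivariant Dirac Manin triple} $(\dd,\g,\h)_\beta$ consists of
\begin{enumerate}
\item[(i)] a Lie algebra $\dd$ containing $\g$ and $\h=\on{Lie}(H)$ as complementary subalgebras,
\item[(ii)] an action $\Ad$ of $H$ by automorphisms of $\dd$, which extends the adjoint action on $\h$ and has derivative $\tau\mapsto[\tau,\cdot]$,
\item[(iii)] an element $\beta\in S^2\dd$, invariant under $\dd$ and $H$, for which $\g$ is coisotropic.
\end{enumerate}
\end{definition}

The following notation will be used in both directions of the classification. Let $\dd=\g\oplus\h$ as a vector space, and identify $\g^*$ with $\ann(\h)\subseteq\dd^*$. Using the right-invariant Maurer-Cartan form $\theta^R$, we identify
\[ \w\cong C^\infty(H,\dd),\qquad (X,u)\mapsto u+\theta^R(X).\]
For $(\A,E)$ satisfying d1) and d2), put
\[ F=t+\theta^R\circ\an\colon\ \A\to\dd .\]
Then the map in Proposition~\ref{prop:crit}(b) is $\zeta\mapsto F(\zeta^L)$, and condition (a) reads
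\begin{equation}\label{eq:Fmult}
F(y\circ x)=F(y)+\Ad_g\theta^R(\an x),\qquad y\in\A_g .
\end{equation}
Given a representation $\Ad$ of $H$ on $\dd$, we write $\Ad_h^*$ for the transpose of $\Ad_h$. For $\lambda\in\dd$, we let $\wt\lambda\in\w$ be the function $h\mapsto\Ad_h\lambda$.

\subsection{From triples to Dirac Lie groups}\label{subsec:construct}
Fix an $H$-equivariant Dirac Manin triple $(\dd,\g,\h)_\beta$.

\begin{lemma}\label{lem:tilde}
The map $\dd\to\w,\ \lambda\mapsto\wt\lambda$ is a Lie algebra homomorphism.
\end{lemma}

\begin{proof}
Write $\wt\lambda_i=(X_i,u_i)$ and $\tau_i=\theta^R(X_i)$. Then $X_i\wt\lambda_j=[\tau_i,u_j+\tau_j]$, and the Maurer-Cartan equation gives $\theta^R([X_1,X_2])=X_1\tau_2-X_2\tau_1-[\tau_1,\tau_2]$. Hence the bracket of $\wt\lambda_1$ and $\wt\lambda_2$ in $\w$ is the function
\[ X_1\wt\lambda_2-X_2\wt\lambda_1-[\tau_1,\tau_2]+[u_1,u_2]=[u_1+\tau_1,u_2+\tau_2].\]
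Its value at $h$ is $\Ad_h[\lambda_1,\lambda_2]$.
\end{proof}

\begin{lemma}\label{lem:q}
There is a canonical Lie algebra $\q$ with an invariant metric, containing $\g$ as a Lagrangian subalgebra, and a homomorphism $f\colon\q\to\dd$ with $f|_\g=\on{id}$ and $ff^*=\beta^\sharp$.
\end{lemma}

\begin{proof}
Write $\lambda\cdot\mu$ for the coadjoint action of $\dd$, and define a bracket on $\dd^*$ by $[\mu,\nu]=(\beta^\sharp\mu)\cdot\nu$. It is skew-symmetric, because $[\mu,\mu](\lambda)=\beta(\lambda\cdot\mu,\mu)=0$. Since $\beta^\sharp$ is equivariant, $\dd$ acts by derivations of this bracket. In particular $[\mu,\cdot]$ is a derivation, which is the Jacobi identity.

Let $\mf{c}=\g\ltimes\dd^*$. The map $f(\xi+\mu)=\xi+\beta^\sharp\mu$ is a homomorphism $\mf{c}\to\dd$, and $[z,\mu]=f(z)\cdot\mu$ for $z\in\mf{c}$. Define a symmetric form on $\mf{c}$ by
\[ \la\g,\g\ra=0,\qquad \la\mu,z\ra=\mu(fz).\]
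It is invariant. Indeed, if $x$ or $y$ is in $\dd^*$, the identity $\la[z,x],y\ra+\la x,[z,y]\ra=0$ holds because $f$ is a homomorphism. If $x,y\in\g$, it is trivial for $z\in\g$, and for $z=\mu$ it follows from $\la[\mu,x],y\ra=\mu([x,y])$.

The radical of the form is therefore an ideal, and it equals $\g^\perp\cap\ker f$. Let $\q$ be the quotient. Then $f$ descends to $\q$, and $\g$ embeds since $f|_\g=\on{id}$. The class of $\mu$ is $f^*\mu$, so $ff^*=\beta^\sharp$. If $\xi+\mu$ is orthogonal to $\g$, then $\mu\in\ann(\g)$. In that case $\beta^\sharp\mu\in\g$, and $\mu-\beta^\sharp\mu$ is in the radical. Hence $\g^\perp=\g$ in $\q$.
\end{proof}

\begin{proposition}\label{prop:construct}
The pair $(\A,E)=(H\times\q,H\times\g)$ is canonically a Dirac Lie group structure on $H$. The sections $\zeta^L$ are the constant sections, their bracket is that of $\q$, and $F(h,\zeta)=\Ad_hf(\zeta)$.
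\end{proposition}

\begin{proof}
\emph{The Manin pair.} Let $\varrho(\zeta)$ be the vector field component of $\wt{f(\zeta)}$. By Lemma~\ref{lem:tilde}, $\varrho$ is a homomorphism. In right trivialization $\varrho_h=p\Ad_hf$, where $p\colon\dd\to\h$ is the projection along $\g$. Thus $\varrho_h\varrho_h^*=p\beta^\sharp p^*=0$. By Lemma~\ref{lem:action}, $\A$ is a Courant algebroid. By Lemma~\ref{lem:two}(ii), applied to constant sections, $E$ is a Dirac structure.

\emph{The groupoid.} Consider the group $H\ltimes\g^*$ with product $(g,\nu)(h,\mu)=(gh,\Ad_h^*\nu+\mu)$. Since $\Ad_h\beta^\sharp\Ad_h^*=\beta^\sharp$, it acts on $\g\cong\dd/\h$ by the affine maps
\[ (h,\mu).\xi=\Ad_h(\xi+\beta^\sharp\mu)\mod\h .\]
The map $(h,\mu,\xi)\mapsto(h,\xi+f^*\mu)$ is a bijection from the action groupoid onto $\A$, because $\g$ is Lagrangian and $\la f^*\mu,\xi\ra=\mu(\xi)$. This makes $\A$ a $\mathcal{VB}$-groupoid, and $E$ a subgroupoid satisfying d2). The target of $(h,\zeta)$ is the $\g$-component of $\Ad_hf(\zeta)$, which gives the formula for $F$. The composable pairs and their products are
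\[ x=(h,\zeta),\qquad y=(g,\,tx+f^*\nu),\qquad y\circ x=(gh,\,\zeta+f^*\Ad_h^*\nu),\]
with $\nu\in\g^*$. Taking $h=e$ and $\nu=0$ shows that $\zeta^L_g=(g,\zeta)$.

\emph{Compatibility.} Since $\nu(Fx)=\nu(tx)$, we have
\[ \la y\circ x,y\circ x\ra=\la\zeta,\zeta\ra+2\nu(tx)+\beta(\nu,\nu)=\la x,x\ra+\la y,y\ra ,\]
which is d1). Next, $F(y\circ x)=\Ad_g(Fx+\beta^\sharp\nu)$ and $F(y)=\Ad_g(tx+\beta^\sharp\nu)$. Subtracting gives \eqref{eq:Fmult}. Finally, $\zeta\mapsto F(\zeta^L)=\wt{f(\zeta)}$ is a homomorphism by Lemma~\ref{lem:tilde}. Now Proposition~\ref{prop:crit} applies.
\end{proof}

\subsection{From Dirac Lie groups to triples}
Let $(\A,E)$ be a Dirac Lie group structure on $H$. By Proposition~\ref{prop:crit} and c2), $\q=\A_e$ is a Lie algebra with an invariant metric. Put $\dd=\g\oplus\h$ and $f=F_e\colon\q\to\dd$. The anchor takes units to the unit of $TH$, so $f|_\g=\on{id}$.

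\begin{proposition}\label{prop:triple}
There is a unique structure of $H$-equivariant Dirac Manin triple $(\dd,\g,\h)_\beta$ for which $f$ is a Lie algebra homomorphism and
\begin{equation}\label{eq:char}
F(\zeta^L_h)=\Ad_hf(\zeta),\qquad \beta^\sharp=ff^*.
\end{equation}
\end{proposition}

\begin{proof}
The conditions determine $\beta$, $\Ad$ and the bracket on $\g$, while the brackets with $\h$ are given by the derivative of $\Ad$. This proves uniqueness.

\emph{The action.} Extend the adjoint action on $\h$ by setting $\Ad_g\xi=F(\xi^L_g)$ for $\xi\in\g$. Then $\Ad_e=\on{id}$. Applying \eqref{eq:Fmult} to \eqref{eq:left}, we obtain
\[ F(\zeta^L_{gh})=\Ad_g(t\zeta^L_h)+\Ad_g\theta^R(\an\zeta^L_h)=\Ad_gF(\zeta^L_h).\]
For $\zeta\in\g$ this shows that $\Ad$ is a representation. For $h=e$ it is the first equation in \eqref{eq:char}.

\emph{The bracket.} Consider the injective map $\dd\to\w,\ \lambda\mapsto\wt\lambda$. Its composition with $f$ is a homomorphism, by Proposition~\ref{prop:crit}(b). For $\tau\in\h$ we have $\wt\tau=(\tau^L,0)$, where $\tau^L$ is the left-invariant vector field. The flow of $\tau^L$ is by right translations, and these preserve $\theta^R$. Hence $[\wt\tau,\cdot]$ acts on $C^\infty(H,\dd)$ as the derivative along $\tau^L$, so that
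\[ [\wt\tau,\wt\lambda]=\wt{\lambda'},\qquad \lambda'=\tfrac{\dif}{\dif r}\big|_{r=0}\Ad_{\exp(r\tau)}\lambda .\]
Since $\dd=f(\q)+\h$, the image of $\dd$ is a subalgebra of $\w$. For the induced bracket on $\dd$, the map $f$ is a homomorphism, $\g$ and $\h$ are subalgebras, and $\Ad$ has the required derivative. Pull-back under right translation by $h$ is an automorphism of $\w$ taking $\wt\lambda$ to $\wt{\Ad_h\lambda}$. Thus $\Ad_h$ is an automorphism of $\dd$.

\emph{The element $\beta$.} Define $\beta$ by \eqref{eq:char}. Since $\zeta\mapsto\zeta^L_h$ is an isometry,
\[ (\Ad_h\beta)(\mu,\nu)=\la F_h^*\mu,F_h^*\nu\ra,\qquad \mu,\nu\in\dd^*=\ann(\g)\oplus\g^*.\]
If $\mu,\nu\in\ann(\g)$, this vanishes because $\an\an^*=0$. If $\mu\in\g^*$, then $F_h^*\mu=\mu^R_h$ and the right hand side is $\nu(F(\mu^R_h))$. This is independent of $h$, by \eqref{eq:right} and \eqref{eq:Fmult}. Hence $\g$ is coisotropic, and $\beta$ is invariant under $H$ and therefore under $\h$. It is also invariant under $\g$, since $f$ is $\g$-equivariant and the metric on $\q$ is invariant.
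\end{proof}

By uniqueness, the triple attached to the Dirac Lie group of Proposition~\ref{prop:construct} is the triple from which it was built.

\section{Morphisms}\label{sec:mor}

Let $(\A_i,E_i)$, $i=0,1$, be Dirac Lie group structures on $H_i$, with triples $(\dd_i,\g_i,\h_i)_{\beta_i}$. Conditions d1), d2) and those of Proposition~\ref{prop:crit} are preserved by products and by reversal of the metric. Hence
\[ (\A,E)=(\A_1\times\ol{\A_0},\ E_1\times E_0)\]
is a Dirac Lie group structure on $H=H_1\times H_0$. By Proposition~\ref{prop:triple}, its triple $(\dd,\g,\h)_\beta$ is the product of the two triples, with $\beta=\beta_1-\beta_0$. The symbols $\q$, $f$ and $F$ now refer to this product.

\subsection{Morphisms of triples}
For a Lie group homomorphism $\Phi\colon H_0\to H_1$, let $H'=\gr(\Phi)\subseteq H$, with Lie algebra $\h'$.

\begin{definition}[\cite{LM}]
A \emph{morphism of equivariant Dirac Manin triples} over $\Phi$ is an $H'$-invariant, $\beta$-coisotropic subalgebra $\kk\subseteq\dd_1\times\dd_0$ with
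\begin{equation}\label{eq:kconds}
\kk\circ\g_0=\g_1,\qquad \h_1\circ\kk=\h_0,\qquad \kk\cap\h=\h'.
\end{equation}
Here $\kk\circ\g_0$ and $\h_1\circ\kk$ are the image and preimage under the linear relation $\kk$. Morphisms are composed as relations.
\end{definition}

Given $\Phi$ and a linear map $\psi\colon\g_1\to\g_0$, let $\g'=\{(\xi,\psi\xi)\mid\xi\in\g_1\}\subseteq\g$, and let $\mf{n}\subseteq\g^*$ be its annihilator. Define
\[ \kk(\Phi,\psi)=\g'\oplus\h',\qquad
D(\Phi,\psi)=\{\xi^L_h+\mu^R_h\mid h\in H',\ \xi\in\g',\ \mu\in\mf{n}\}.\]
In terms of the two factors, $D(\Phi,\psi)$ is the relation
\[ (\psi\xi)^L_h+\mu^R_h\ \sim\ \xi^L_{\Phi(h)}+(\psi^*\mu)^R_{\Phi(h)},\qquad h\in H_0,\ \xi\in\g_1,\ \mu\in\g_0^*.\]
(Note that $\mu^R$ changes sign with the metric.) Since the decompositions $\dd_i=\g_i\oplus\h_i$ and \eqref{eq:split} are direct, both kinds of relations compose by the rule
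\begin{equation}\label{eq:compose}
(\Phi_2,\psi_2)\circ(\Phi_1,\psi_1)=(\Phi_2\Phi_1,\ \psi_1\psi_2),
\end{equation}
and $(\on{id},\on{id})$ gives the identity relation.

\begin{lemma}\label{lem:shape}\leavevmode
\begin{enumerate}
\item[(i)] The subspaces $\kk\subseteq\dd$ satisfying \eqref{eq:kconds} are exactly the $\kk(\Phi,\psi)$.
\item[(ii)] Let $D\subseteq\A$ be a Lagrangian subbundle along $H'$. If $t(D)\subseteq\g'$, and $\xi^L$ lies in $D$ for all $\xi\in\g'$, then $D=D(\Phi,\psi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each $\kk(\Phi,\psi)$ satisfies \eqref{eq:kconds}. Conversely, \eqref{eq:kconds} shows that an element of $\kk\cap(\h_1\times\g_0)$ also belongs to $\g_1\times\h_0$, so is zero. Hence the projection $\kk\to\g_1\times\h_0$ is injective. It maps $\kk\cap\g$ onto $\g_1$ and $\h'$ onto $\h_0$. Thus $\kk=(\kk\cap\g)\oplus\h'$, and $\kk\cap\g$ is the graph of a map $\psi$.

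(ii) For $\mu\in\mf{n}$, the section $\mu^R$ lies in $D^\perp=D$. So $D$ contains $D(\Phi,\psi)$, and both have rank $\dim\g$.
\end{proof}

\subsection{The correspondence for morphisms}

\begin{theorem}\label{th:mor}
The assignment $\kk(\Phi,\psi)\mapsto D(\Phi,\psi)$ is a bijection from the morphisms of equivariant Dirac Manin triples over $\Phi$ to the morphisms of Dirac Lie groups over $\Phi$.
\end{theorem}

\begin{proof}
The assignment is injective, since $\g'=s(D(\Phi,\psi))$.

$\Rightarrow$. Suppose that $\kk=\g'\oplus\h'$ is a morphism, and put
\[ \mf{l}=\g'+f^*(\ann\kk)\subseteq\q .\]
Since $\kk$ is coisotropic and contains $\g'$, the subspace $\mf{l}$ is isotropic and $f(\mf{l})\subseteq\kk$. It contains $\g'\oplus f^*(\mf{n})$, of dimension $\dim\g$, so it is Lagrangian. It is a subalgebra, because $\g'=\kk\cap\g$ is one and because $[\zeta,f^*\mu]=f^*(f(\zeta)\cdot\mu)$. The last identity is the transpose of the homomorphism property of $f$.

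Let $D=\{\zeta^L_h\mid\zeta\in\mf{l},\ h\in H'\}$. By \eqref{eq:char} and the invariance of $\kk$, we have $F(D)\subseteq\kk$. That is, $t(D)\subseteq\g'$ and $\an(D)\subseteq TH'$. Hence $D$ is a Dirac structure along $H'$ by Lemma~\ref{lem:two}(ii), and $D=D(\Phi,\psi)$ by Lemma~\ref{lem:shape}(ii). It is a morphism of Manin pairs, since $D\cap E$ consists of the $\xi^L_h$ with $\xi\in\g'$ and $h\in H'$.

The composable pairs in $D$ are $x=\zeta^L_h$, $y=(tx)^L_g+\mu^R_g$, with $\zeta\in\mf{l}$, $\mu\in\mf{n}$ and $g,h\in H'$. By \eqref{eq:left} and \eqref{eq:right},
\[ y\circ x=\zeta^L_{gh}+\mu^R_{gh}\in D .\]
Given $x$, take $g=h^{-1}$ and choose $\mu\in\mf{n}$ with $\zeta+\mu^R_e\in\g'$. Then $y\circ x$ is a unit, so $x^{-1}=y\in D$. As $s\colon D\to\g'$ is surjective on each fiber, $D$ is a Lie subgroupoid.

$\Leftarrow$. Let $D$ be any morphism of Dirac Lie groups over $\Phi$, and put $\mf{l}=D_e$. By the definition of a morphism of Manin pairs, $\g':=\mf{l}\cap\g$ is the graph of a linear map $\psi\colon\g_1\to\g_0$, and $\dim(D_h\cap E_h)=\dim\g'$ for all $h\in H'$. Since $D$ is a subgroupoid, $s$ and $t$ map it into $\g'$. By d2), $s\colon D_h\cap E_h\to\g'$ is injective, hence bijective. So $\xi^L$ lies in $D$ for all $\xi\in\g'$, and Lemma~\ref{lem:shape}(ii) gives $D=D(\Phi,\psi)$.

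It remains to show that $\kk=\g'\oplus\h'$ is an invariant coisotropic subalgebra. We have $t(D)\subseteq\g'$, and $\an(D)\subseteq TH'$ by Lemma~\ref{lem:two}(i). Thus $F(D)\subseteq\kk$. In particular $\Ad_h\xi=F(\xi^L_h)\in\kk$ for $\xi\in\g'$ and $h\in H'$. Hence $\kk$ is $H'$-invariant, and so $[\h',\kk]\subseteq\kk$. Since $D$ is involutive, $[\g',\g']\subseteq\mf{l}\cap\g=\g'$. Therefore $\kk$ is a subalgebra. Finally, $f(\mf{l})\subseteq\kk$ implies $f^*(\ann\kk)\subseteq\mf{l}^\perp=\mf{l}$, so $\beta$ vanishes on $\ann(\kk)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Send a Dirac Lie group to the triple of Proposition~\ref{prop:triple}, and a morphism $D(\Phi,\psi)$ to $\kk(\Phi,\psi)$. By Theorem~\ref{th:mor} and \eqref{eq:compose}, this is a fully faithful functor. By Proposition~\ref{prop:construct} it is surjective on objects, so it is an equivalence. The construction of Section~\ref{subsec:construct} gives a quasi-inverse, and $D(\on{id},\on{id})$ is the natural isomorphism between a Dirac Lie group and the one rebuilt from its triple. No choices were made, so the equivalence is canonical.
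\end{proof}

\end{document}
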